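\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Ga}{\mathrm{Gal}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\gen}{\mathbf{gen}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[A short proof of the finiteness of the genus]{A short proof of the finiteness of the genus of a division algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Chernousov, Rapinchuk and Rapinchuk that a finite-dimensional central division algebra over a finitely generated field, of arbitrary characteristic, has finite genus. Wedderburn's theorem on finite division rings and Eisenstein's criterion produce enough maximal subfields to place the whole genus in the image of one finite group, the second cohomology of a finitely generated group of units.
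\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Two central division algebras of the same finite degree $n$ over a field $K$ are said to {\it have the same maximal subfields} if exactly the same degree $n$ extensions of $K$ embed in both. The classes in $\Br(K)$ of all algebras related in this way to a given algebra $D$ make up its {\it genus} $\gen(D)$. This note gives a short proof of the following result of V.~Chernousov, A.~Rapinchuk and I.~Rapinchuk \cite[Theorem 1.1]{CRR3}.

\begin{thm}\label{T:Main}
If the field $K$ is finitely generated, then $\gen(D)$ is a finite set for every finite-dimensional central division $K$-algebra $D$.
\end{thm}

Two proofs are known; see \cite[\S 2]{Rap} for a survey. The first \cite{CRR1}, \cite{CRR2} requires $n$ to be prime to $\mathrm{char}\: K$ and rests on the finiteness of the $n$-torsion in an unramified Brauer group. The second \cite[\S 2]{CRR3} has no such restriction and is the closest to ours. It shows that the algebras in $\gen(D)$ are unramified at the divisorial places where $D$ is unramified. This step compares the maximal \'etale subalgebras of the completions, and then uses the valuation theory of division algebras together with a linear disjointness theorem \cite[Proposition 2.7]{RR1} for the residue algebras. Finiteness is deduced from the finite generation of unit groups and class groups in three stages: a computation with cyclic algebras, an induction through Sylow subgroups for prime power degree, and primary decomposition. (Over general fields the genus can be infinite \cite{Meyer}, \cite{Tikh}.)

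We keep from \cite{CRR3} the plan of bounding ramification inside a fixed relative Brauer group, and we keep its arithmetic input, which is the one deep result used below (Theorem \ref{T:Roq}). None of the other steps just listed is needed. We fix a Galois splitting field $E$ of $D$, with group $G$, and a suitable finitely generated unique factorization domain $S \subset E$. Given a prime element $\pi$ of $S$, we pick a closed point on the divisor $\pi = 0$. Its residue field is finite, so $D$ reduces there to a matrix algebra, and a companion matrix lifts to an element of $D$ whose reduced characteristic polynomial is Eisenstein along the divisor. This element generates a maximal subfield in which $\pi$ stays prime (more precisely, $\pi$ stays prime in its compositum with $E$), and a class split by that subfield cannot ramify at $\pi$. When the divisor is itself a closed point, Hensel's lemma replaces Eisenstein's criterion. One exact sequence then puts $\gen(D)$ in the image of the finite group $H^2(G , S^{\times})$, for all degrees and characteristics at once.

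Two further ideas come from earlier work. Maximal subfields are constructed in \cite[Proposition 2.7]{RR1} by splitting the algebra locally and approximating. That proof embeds a finitely generated field in a local field, whereas we need only a congruence modulo the square of a maximal ideal. The exact sequence at the end is classical (cf. \cite{CHR}), and a related finiteness statement for Tate--Shafarevich groups of tori is \cite[Proposition 4.2]{RR2}.

The argument uses the hypothesis on subfields in one direction only. It therefore shows that the {\it group} of all classes split by every maximal subfield of $D$ is finite. One-sided versions of the genus of this kind are studied in \cite{KMRRS} and \cite{KL} under the name {\it upper genus}.

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}

\noindent {\bf 1. Choice of a model.} A ring will be called finitely generated if it is so as a $\Z$-algebra. Recall that a field which is finitely generated as a ring is finite. We use the following theorem, which goes back to Roquette \cite{Roq}.

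\begin{thm}\label{T:Roq}
Let $B$ be a finitely generated integral domain. Then the group $B^{\times}$ is finitely generated, and $B[1/b]$ is a unique factorization domain for some nonzero $b \in B$.
\end{thm}

Indeed, the normalization of $B$ is a finite $B$-module \cite[7.8.3]{EGA}, so after inverting an element we may assume that $B$ is integrally closed. Its unit group and its divisor class group are then finitely generated (see \cite{Samuel} and \cite{Kahn}, respectively). Choose finitely many height one primes whose classes generate the class group, and invert a nonzero element lying in all of them.

\vskip2mm

From now on, $K$ is a finitely generated field and $D$ is a central division $K$-algebra of degree $n$. Let $E = K(\theta)$ be the Galois closure of a separable maximal subfield of $D$, let $G = \Ga(E/K)$, and let $\varphi$ be the minimal polynomial of $\theta$ over $K$. Fix a $K$-basis of $D$ containing $1$. We choose a finitely generated subring $R \subset K$, with fraction field $K$, such that

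\vskip2mm

(a) $\varphi \in R[t]$, and the discriminant of $\varphi$ is a unit of $R$;

\vskip1mm

(b) the $R$-span $A$ of the fixed basis is an Azumaya $R$-algebra;

\vskip1mm

(c) $S := R[\theta]$ is a unique factorization domain.

\vskip2mm

\noindent Conditions (a) and (b) hold as soon as $R$ contains a certain finite subset of $K$. For (b), this consists of the structure constants of $D$ and the inverse of the determinant of the isomorphism $D \otimes_K D^{\mathrm{op}} \to \mathrm{End}_K(D)$. Theorem \ref{T:Roq} then gives a nonzero $s \in S$ such that $S[1/s]$ is a unique factorization domain. Being integral over $R$, the element $s$ divides some nonzero $r \in R$, and replacing $R$ by $R[1/r]$ secures (c). By (c), the ring $S$ is the integral closure of $R$ in $E$, so it is stable under $G$.

For $a \in D$, let $f_a \in K[t]$ be the reduced characteristic polynomial of $a$. It is monic of degree $n$ and is a power of the minimal polynomial of $a$. For $a \in A$, it lies in $R[t]$ and its formation commutes with base change \cite[Ch. IV, \S 2]{KO}.

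\begin{lemma}\label{L:Companion}
Let $\fm$ be a maximal ideal of $R$, and let $g \in R[t]$ be monic of degree $n$. Then $f_a \equiv g \pmod{\fm^2}$ for some $a \in A$.
\end{lemma}
\begin{proof}
The field $R/\fm$ is finite, so $A/\fm A \simeq \mathrm{M}_n(R/\fm)$ by Wedderburn's theorem. Matrix units lift modulo a nilpotent ideal, hence $A/\fm^2 A \simeq \mathrm{M}_n(R/\fm^2)$. Take for $a$ any lift of the companion matrix of $g$.
\end{proof}

\vskip2mm

\noindent {\bf 2. A maximal subfield adapted to a prime.} Let $\pi$ be a prime element of $S$, let $w \colon E^{\times} \to \Z$ be the $\pi$-adic valuation, and let $H_w \subset G$ be the stabilizer of $w$. For a field extension $P/K$ and a compositum $EP$, we regard $\Ga(EP/P)$ as a subgroup of $G$ by restriction.

\begin{prop}\label{P:Subfield}
There exist a field extension $P/K$ and a compositum $EP$ such that

\vskip1mm

{\rm (1)} some maximal subfield of $D$ admits a $K$-embedding into $P$;

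\vskip1mm

{\rm (2)} $H_w \subset \Ga(EP/P)$, and $w$ extends to an $H_w$-invariant valuation $\tilde{w} \colon (EP)^{\times} \to \Z$.
\end{prop}
\begin{proof}
The residue field $\kappa$ of $w$ is the fraction field of $S/\pi S$. By Theorem \ref{T:Roq}, the ring $(S/\pi S)[1/b]$ is integrally closed for some $b \neq 0$. Localizing it at a maximal ideal, we obtain an integrally closed noetherian local domain $(\mathscr{O} , \fM)$ with fraction field $\kappa$ and finite residue field. Let $\fm$ be the kernel of $R \to \mathscr{O}/\fM$. It is a maximal ideal, since $R/\fm$ is a finite domain.

\vskip1mm

\noindent {\it Case 1: $\fM \neq 0$.} By (a), the ring $S/\fm S = (R/\fm)[t]/(\varphi)$ is a finite product of fields. The local ring $\mathscr{O}/\fm\mathscr{O}$ is a localization of a quotient of this product, hence is a field. Thus $\fm\mathscr{O} = \fM$. Since $\fM \neq \fM^2$ by Nakayama's lemma, some $y \in \fm$ has its image outside $\fM^2$. Using Lemma \ref{L:Companion}, choose $a \in A$ with
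$$
f_a \equiv t^n - y \pmod{\fm^2}.
$$
The image $\bar{f}_a \in \mathscr{O}[t]$ is an Eisenstein polynomial, so it is irreducible over $\kappa$. (Two monic factors of positive degree would lie in $\mathscr{O}[t]$, because $\mathscr{O}$ is integrally closed. They would reduce to powers of $t$ modulo $\fM$, which would put the constant term of $\bar{f}_a$ in $\fM^2$.)

It follows that $f_a$ is irreducible over $E$. So $P := K(a)$ is a maximal subfield of $D$, the compositum is $EP = E[t]/(f_a)$, and $\Ga(EP/P) = G$ acts through the coefficients. Set
$$
\tilde{w}(x_0 + x_1 a + \cdots + x_{n-1} a^{n-1}) = \min_i \, w(x_i) \qquad (x_i \in E).
$$
This is a valuation because $\kappa[t]/(\bar{f}_a)$ has no zero divisors. It extends $w$ and is visibly $H_w$-invariant.

\vskip1mm

\noindent {\it Case 2: $\fM = 0$.} Here $\fm = R \cap \pi S$. Let $E_w$ be the completion of $E$, and let $P$ be the closure of $K$ in it. Then $EP = E_w$ and $\Ga(EP/P) = H_w$ (see \cite[Ch. II, \S 3]{Serre}), so (2) holds. Choose $a \in A$ with
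$$
f_a \equiv t^{n-1}(t - 1) \pmod{\fm}.
$$
By Hensel's lemma, $f_a$ has a simple root in $P$. In particular, $f_a$ is not a proper power, so it is the minimal polynomial of $a$. Hence $K(a)$ is a maximal subfield of $D$, and it embeds in $P$.
\end{proof}

\vskip2mm

\noindent {\bf 3. Proof of Theorem \ref{T:Main}.} Let $\mathscr{B}(D) \subset \Br(K)$ be the group of classes that are split by every maximal subfield of $D$. It contains $\gen(D)$, because a division algebra is split by its maximal subfields. Since $E$ contains a maximal subfield of $D$, we have
$$
\gen(D) \subset \mathscr{B}(D) \subset \Br(E/K) = H^2(G , E^{\times}).
$$
We will show that $\mathscr{B}(D)$ is finite.

By (c), there is an exact sequence of $G$-modules
$$
1 \longrightarrow S^{\times} \longrightarrow E^{\times} \longrightarrow \Div(S) \longrightarrow 0,
$$
where $\Div(S)$ is the free abelian group on the valuations attached to the prime elements of $S$. Choose one valuation $w$ from each $G$-orbit. Then $\Div(S) = \bigoplus_w \Z[G/H_w]$, and Shapiro's lemma yields the exact sequence
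\begin{equation}\label{E:Seq}
H^2(G , S^{\times}) \longrightarrow H^2(G , E^{\times}) \xrightarrow{\ (\partial_w)\ } \bigoplus_w H^2(H_w , \Z),
\end{equation}
in which $\partial_w$ restricts a cocycle to $H_w$ and applies $w$ to its values.

Let $\alpha \in \mathscr{B}(D)$ be represented by a cocycle $c$. Fix $w$, and take $P$ and $\tilde{w}$ as in Proposition \ref{P:Subfield}. The image of $\alpha$ in $\Br(P)$ is trivial by (1). This image is represented by the restriction of $c$ to $\Ga(EP/P)$, viewed as a cocycle with values in $(EP)^{\times}$ (see \cite[Theorem 29.13]{Reiner}). So by (2) there are $b_{\sigma} \in (EP)^{\times}$ with
$$
c(\sigma , \tau) = b_{\sigma} \, \sigma(b_{\tau}) \, b_{\sigma\tau}^{-1} \ \ \text{for all} \ \ \sigma , \tau \in H_w.
$$
Applying the $H_w$-invariant valuation $\tilde{w}$, we obtain
$$
w(c(\sigma , \tau)) = \tilde{w}(b_{\sigma}) + \tilde{w}(b_{\tau}) - \tilde{w}(b_{\sigma\tau}),
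$$
that is, $\partial_w(\alpha) = 0$. As this holds for every $w$, the sequence (\ref{E:Seq}) shows that $\mathscr{B}(D)$ lies in the image of $H^2(G , S^{\times})$. The latter group is finitely generated, because $S^{\times}$ is (Theorem \ref{T:Roq}), and it is annihilated by $\vert G \vert$. It is therefore finite, and so is $\gen(D)$. \hfill $\Box$

\vskip2mm

\addtocounter{thm}{1}

\noindent {\bf Remark 2.4.} The proof gives the bound $\vert \mathscr{B}(D) \vert \leqslant \vert H^2(G , S^{\times}) \vert$. For Hamilton's quaternions over $\Q$, for instance, one can take $R = \Z[1/2]$ and $S = R[\sqrt{-1}]$. Then $H^2(G , S^{\times}) = R^{\times}/N_{E/K}(S^{\times})$ has order $2$, so the bound is attained. In general $G$ and $S$ depend on $D$, and the bound does not have the uniformity of the estimates obtained in \cite{CRR1}, \cite{CRR2} for $n$ prime to $\mathrm{char}\: K$.

\end{document}
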